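# A uniform law for critical slowing down at period-doubling bifurcations in networks of maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how a network of identical $m$-dimensional maps relaxes at and near a supercritical period-doubling bifurcation. The network may be finite or infinite, and no spectral gap is assumed for the coupling. We first prove that, for any stochastic coupling matrix, the dynamics up to criticality follows a scalar cubic equation for all times. We then solve that equation for a localised perturbation on any undirected network whose self-weights and cuts are bounded below. The result is the relaxation law of a single map, with time replaced by the expected number of triple meetings of three random walkers. Its relative error is small uniformly in time, network size and topology. The exponents $(\alpha,\beta,z)=(1,-1/2,-2)$ hold on every finite network. On every infinite network the perturbation decays faster than $n^{-1/2}$, and the crossover time exceeds every power of the inverse initial distance. Explicit constants are given for Hénon maps.

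## 1. Introduction

A system close to a bifurcation recovers slowly from perturbations. This critical slowing down occurs in optical, chemical, mechanical and biological systems. Many of these consist of a large number of interacting units, and it is natural to ask how much of the behaviour of one unit survives in the whole.

For period doubling in one-dimensional maps, the relaxation time diverges with the exponent $\delta=-1$ [1]. At the bifurcation, the distance to the fixed point follows

$$d(n)\simeq\frac{d_0}{\sqrt{1+2Bd_0^2\,n}}.\tag{1}$$

Equation (1) contains a plateau $d\propto d_0^\alpha$, a decay $d\propto n^\beta$ and a crossover $n_x\propto d_0^z$, with $(\alpha,\beta,z)=(1,-1/2,-2)$ [2]. Related finite-time scaling laws appear in Refs. [3,4]. Leonel, Ferreira and Oliveira [5] obtained Eq. (1) for a general map through a continuous-time approximation. They carried it to two dimensions by a centre-manifold projection and tested it numerically on the Hénon and Ikeda maps.

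Centre-manifold theory [6,7] supports such a reduction in any fixed dimension. Its estimates, however, depend on the gap between the critical eigenvalue and the rest of the spectrum. In a ring of $N$ coupled maps [8] this gap is of order $N^{-2}$, and in an infinite chain it vanishes. The standard justification of amplitude equations needs no gap, but it covers only times of order $d_0^{-2}$ [9].

Long-time results are known for the related scalar equation $\partial_tv=\Delta v-v^3$. On the line, Gmira and Véron [10] and Bricmont, Kupiainen and Lin [11] established the decay $(t\ln t)^{-1/2}$, using the scale invariance of Euclidean space. On graphs, decay of mass under absorption is studied in Ref. [12]. We know of no earlier relaxation law with a small relative error that is uniform over times and networks, even for the scalar equation.

Here we prove such a law for networks of maps of any dimension. At criticality, the total amplitude of a localised perturbation obeys Eq. (1) after the replacement

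$$n\ \longrightarrow\ T_n=\sum_{k<n}\sum_i\rho_k(i)^3,$$

where $\rho_k$ is the distribution of a random walk started at the perturbation. Thus $T_n$ is the expected number of triple meetings of three independent walkers, a quantity familiar in probability theory [13,14]. A single map has $T_n=n$, so the law of Ref. [5] is the one-node case.

Section 2 contains the local analysis, the reduction to a scalar equation (Theorem 1) and the relaxation law (Theorem 2). Section 3 extracts the exponents for finite and infinite networks and treats the Hénon map. Section 4 summarises the results and their limitations.

## 2. A uniform description of the critical exponents

We start with one map and then couple many copies of it. Positive constants $C$ and $c$ may change from line to line. In this section they never depend on time or on the number of nodes.

### 2.1. Local analysis

Let $\mathbf F(\mathbf z,r)$ be a $C^5$ family of maps of $\mathbb R^m$. Suppose that at $r=r_c$ a fixed point has a simple eigenvalue crossing $-1$ transversally, with all other eigenvalues inside the unit circle. Denote the continued fixed point by $\mathbf z^*(r)$ and its critical eigenvalue by $-\lambda$. We use $\mu=\lambda-1$ as the control parameter.

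Let $\mathbf q$ and $\mathbf p$ be the right and left critical eigenvectors, with $\mathbf q$ of unit Euclidean length and $\mathbf p^T\mathbf q=1$. Write

$$\mathbf u=\mathbf z-\mathbf z^*=s\,\mathbf q+\mathbf y,\qquad s=\mathbf p^T\mathbf u .$$

A prime will denote the image under the map. Since all norms on $\mathbb R^m$ are equivalent, we use $|\mathbf u|=|s|+|\mathbf y|$ in the proofs. The norm of $\mathbf y$ is chosen so that the linear part contracts it by a factor smaller than some $\theta_0<1$.

The centre-manifold theorem [6,7] gives a locally invariant $C^4$ curve $\mathbf y=H(s,\mu)=O(s^2)$, on which

$$s'=-\lambda s+f_2s^2+f_3s^3+O(s^4+|\mu|s^2).\tag{2}$$

We assume that the bifurcation is supercritical, that is, $B=f_2^2+f_3>0$. In the variables $\xi=s-f_2s^2/2$ and $Y=\mathbf y-H(s,\mu)$, one has near the origin

$$\xi'=-\lambda\xi+B\xi^3+O(\xi^4+|\mu|\xi^2+|\mathbf u||Y|),\qquad |Y'|\le\theta_0|Y|.\tag{3}$$

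For $Y=0$ this follows from Eq. (2) by substitution. For $Y\neq0$ it follows from the mean value theorem, because the nonlinear terms have derivatives of size $O(|\mathbf u|)$.

Nonlinear changes of variables do not commute with the coupling of a network. Convex functions, however, satisfy Jensen's inequality under averaging, an idea that underlies the invariant regions of reaction–diffusion theory [15]. We therefore look for convex functions that reproduce the normal form up to third order. Define

$$\Psi_\pm(\mathbf u)=\pm\xi+K\xi^2+\eta|Y|,$$

$$h(w)=\lambda w-Bw^3,\qquad h_\pm(w)=h(w)\pm C_1(w^4+|\mu|w^2).$$

Note that $h_-(w)=-h_+(-w)$, and that all three scalar maps are increasing near zero.

**Lemma 1.** *There are $K,C_1,c_0>0$ such that, for $|\mu|\le c_0$ and $0<\eta\le1$, the functions $\Psi_\pm$ are convex and satisfy $\Psi_\pm\ge\pm s$ on a fixed ball about the origin. Moreover,*

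$$\Psi_\mp(\mathbf u')\le h_+\big(\Psi_\pm(\mathbf u)\big)\qquad\text{for }|\mathbf u|\le c_0\eta.\tag{4}$$

*Proof.* On a small ball, $\partial_s^2(\xi^2)\ge1$ and $\xi^2\ge s^2/2$. Take $K\ge|f_2|+\sup|\partial_s^2H|$. Then $K\xi^2\ge|\xi-s|$, which gives $\Psi_\pm\ge\pm s$. For each linear functional $l$ of norm at most one, the function $\pm\xi+K\xi^2+\eta\,l(\mathbf y-H)$ is convex. Hence so is the supremum over $l$, which is $\Psi_\pm$.

Put $\zeta=\pm\xi$ and $w=\zeta+K\zeta^2$. By Eq. (3), $\xi'^2$ has no cubic term, so

$$\Psi_\mp(\mathbf u')\le\lambda\zeta+K\zeta^2-B\zeta^3+C(\zeta^4+|\mu|\zeta^2)+(\theta_0\eta+C|\mathbf u|)|Y|.$$

On the other hand, $h(w)=\lambda\zeta+K\zeta^2-B\zeta^3+O(\zeta^4+|\mu|\zeta^2)$ and $|w|\ge|\zeta|/2$. For large $C_1$, the terms without $Y$ are therefore at most $h_+(w)$.

Let $\theta_1=(1+\theta_0)/2$. For small $c_0$ we have $\theta_0\eta+C|\mathbf u|\le\theta_1\eta$, and the slope of $h_+$ is at least $\theta_1$. Thus $\Psi_\mp(\mathbf u')\le h_+(w)+\theta_1\eta|Y|\le h_+(w+\eta|Y|)$. ∎

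### 2.2. Period-doubling bifurcation in networks of maps

Let $V$ be a finite or countable set of $N\le\infty$ nodes. Let $P$ be a stochastic matrix on $V$, with non-negative entries and unit row sums. We consider the usual coupled-map system

$$\mathbf z_{n+1}(i)=\sum_jP(i,j)\,\mathbf F(\mathbf z_n(j),r).\tag{5}$$

Its deviation $\mathbf u_n(i)=\mathbf z_n(i)-\mathbf z^*$ will be compared with the solution of

$$v_{n+1}=P(\lambda v_n-Bv_n^3),\qquad v_0=s_0.\tag{6}$$

We say that a perturbation is *in phase* if, for a fixed constant $\Lambda$,

$$|\mathbf u_0(i)|\le\Lambda s_0(i)\quad\text{for all } i.\tag{7}$$

Any perturbation of one node with $s_0\ne0$ satisfies this for some $\Lambda$, after choosing the sign of $\mathbf q$.

**Theorem 1.** *There are $\varepsilon_0,C>0$ and $\theta\in(0,1)$, depending only on $\mathbf F$ and $\Lambda$, with the following property. Let $P$ be any stochastic matrix, $-\varepsilon_0\le\mu\le0$ and $\sup_i|\mathbf u_0(i)|\le\varepsilon\le\varepsilon_0$. Then, for all $n$ and $i$,*

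$$|\mathbf u_n(i)-(-1)^nv_n(i)\mathbf q|\le C(\varepsilon+\theta^n)\,\varepsilon.\tag{8}$$

*If the perturbation is in phase, the error is relative:*

$$|\mathbf u_n(i)-(-1)^nv_n(i)\mathbf q|\le C(\varepsilon+\theta^n)\,v_n(i).\tag{9}$$

*Proof.* For later use, steps (i) and (iii) also allow $0<\mu\le c_B\varepsilon^2$, where $c_B=\min(1,B/32)$. In all cases $h(\varepsilon)\le\varepsilon$, so $|v_n|\le\varepsilon$. The letter $L$ denotes a sufficiently large constant, chosen anew in each step.

*(i) Scalar barriers.* Put $\hat s_n=(-1)^ns_n$ and

$$w_n^\pm=(-1)^n\xi_n\pm(K\xi_n^2+\eta|Y_n|).$$

As long as $\sup|\mathbf u_n|\le c_0\eta$, Lemma 1 and Jensen's inequality give

$$w_n^-\le\hat s_n\le w_n^+,\qquad w^+_{n+1}\le Ph_+(w^+_n),\qquad w^-_{n+1}\ge Ph_-(w_n^-).\tag{10}$$

First take $\eta=1$. We have $|w_0^\pm|\le L\varepsilon$ and $h_+(L\varepsilon)\le L\varepsilon$. By induction, $|w^\pm_n|\le L\varepsilon$ and hence $|\xi_n|+|Y_n|\le L\varepsilon$ for all $n$. Thus $|\mathbf u_n|\le C_2\varepsilon$ for some constant $C_2$.

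We may now take $\eta=C_2\varepsilon/c_0$. Equation (10) holds for all $n$, and $|w_0^\pm-s_0|\le C\varepsilon|\mathbf u_0|$. The stable component obeys

$$|\mathbf y_{n+1}|\le P\big(\theta_0|\mathbf y_n|+C\varepsilon|s_n|\big).\tag{11}$$

*(ii) Absolute error.* Let $\mu\le0$, $|v|\le\varepsilon$ and $w=v+L\varepsilon^2$. Since $w^2+wv+v^2\ge3w^2/4$ and $|w|\le2\varepsilon$,

$$h_+(w)-h(v)-L\varepsilon^2\le-\big(|\mu|+\tfrac34Bw^2\big)L\varepsilon^2+4C_1\varepsilon^2(w^2+|\mu|)\le0 .$$

Induction in Eq. (10) gives $w_n^+\le v_n+L\varepsilon^2$, and by symmetry $w_n^-\ge v_n-L\varepsilon^2$. Equation (11) gives $|\mathbf y_n|\le\theta_0^n\varepsilon+C\varepsilon^2$. This proves Eq. (8).

*(iii) Relative error.* Under condition (7), $v_n\ge0$. Define

$$\omega_n=\sup_i\big(|\mu|v_n(i)-\varepsilon v_n(i)^2\big)_+,\qquad \Omega=\sum_n\omega_n,\qquad c_n^\pm=1\pm L\Big(\varepsilon+\sum_{k<n}\omega_k\Big).$$

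For $\mu\le0$ we have $v_n\le\varepsilon\lambda^n$, so $\Omega\le\varepsilon$. The rest of the argument uses only $\Omega\le C\varepsilon$, which ensures $1/2\le c_n^\pm\le2$.

For $v=v_n(i)$ we have $v^4\le\varepsilon v^3$ and $|\mu|v^2\le\varepsilon v^3+\omega_nv$. Therefore

$$h_+(c_n^+v)-c_n^+h(v)\le(20C_1-2BL)\varepsilon v^3+4C_1\omega_nv,$$

$$h_-(c_n^-v)-c_n^-h(v)\ge(BL/2-2C_1)\varepsilon v^3-C_1\omega_nv.$$

Since $h(v)\ge v/2$, it follows that $h_+(c_n^+v)\le c_{n+1}^+h(v)$ and $h_-(c_n^-v)\ge c_{n+1}^-h(v)$. Induction gives

$$c_n^-v_n\le w_n^-\le w_n^+\le c_n^+v_n,$$

and so $|\hat s_n-v_n|\le C\varepsilon v_n$.

Finally, $v_{n+1}\ge\theta_1Pv_n$. By Eq. (11), a bound $|\mathbf y_n|\le\gamma v_n$ implies $|\mathbf y_{n+1}|\le(\theta\gamma+C\varepsilon)v_{n+1}$, with $\theta=\theta_0/\theta_1$. Iterating from $\gamma=\Lambda$ proves Eq. (9). ∎

### 2.3. Convergence to the stationary state at and close to the bifurcation

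We now assume that $P$ is symmetric and that, for some $\kappa>0$,

$$P(i,i)\ge\kappa,\qquad\sum_{i\in S,\ j\notin S}P(i,j)\ge\kappa\tag{12}$$

for every node $i$ and every finite set $S$ with $\emptyset\ne S\ne V$. This covers diffusive coupling on any connected graph of bounded degree. It also covers global coupling, with $\kappa$ independent of $N$.

Norms $\|\cdot\|_p$ and the product $\langle\cdot,\cdot\rangle$ refer to sums over nodes. We write

$$\mathcal E(f)=\langle f,(1-P)f\rangle=\tfrac12\sum_{i,j}P(i,j)\,(f(i)-f(j))^2 .$$

A *localised kick* is a non-zero in-phase perturbation of finitely many nodes whose mutual effective resistances are at most $R$. The last condition means $(f(i)-f(j))^2\le R\,\mathcal E(f)$ for all perturbed nodes $i,j$ and all square-summable $f$. For a kick on one node, $R=0$.

Define

$$d_0=\sum_is_0(i),\qquad\rho_n=\frac{P^ns_0}{d_0},\qquad\ell_n=\min(\sqrt{n+1},N),$$

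and

$$T_n=\sum_{k<n}\lambda^{2k}\sum_i\rho_k(i)^3,\qquad A_n=\frac{d_0\lambda^n}{\sqrt{1+2Bd_0^2T_n}}.\tag{13}$$

The small parameter is $\varepsilon=d_0$ for $\mu\le0$ and $\varepsilon=d_0+N\sqrt\mu$ for $\mu>0$.

**Theorem 2.** *There are $\varepsilon_0,C>0$ and $\theta\in(0,1)$, depending only on $\mathbf F,\kappa,\Lambda$ and $R$, with the following property. On every symmetric network satisfying (12), for every localised kick with $\varepsilon\le\varepsilon_0$ and $\mu\ge-\varepsilon_0$,*

$$\mathbf u_n(i)=(-1)^nA_n\,\rho_n(i)\,\mathbf q+\Delta_n(i),$$

*where, for all $n\ge0$,*

$$\sum_i|\Delta_n(i)|+\ell_n\sup_i|\Delta_n(i)|\le C(\varepsilon+\theta^n)A_n.\tag{14}$$

In particular, the sum of the Euclidean distances of all nodes from the fixed point is $A_n[1+O(\varepsilon+\theta^n)]$. The term $\theta^n$ accounts for the initial transient in the stable directions.

The order $\varepsilon$ cannot be improved. For a single one-dimensional map at $\mu=0$, odd iterates satisfy $|s_n|=d_0-f_2d_0^2+O(nd_0^3)$, whereas $A_n=d_0+O(nd_0^3)$.

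### 2.4. Derivation of the relaxation law

The law holds because a perturbation spreads on any such network at least as fast as on a chain. This is just fast enough to prevent the cubic term from distorting its profile.

We first record the required diffusion estimates, obtained by Nash's classical method [16]. Put $G_t=(t+1)^{-1/2}e^{-ct/N^2}$, with $1/N=0$ for infinite networks.

**Lemma 2.** *With constants depending only on $\kappa$,*

$$P^t(i,j)\le C\ell_t^{-1},\qquad\|P^tf\|_\infty\le C\ell_t^{-1/2}\|f\|_2,\qquad\mathcal E(P^tf)^{1/2}\le CG_t\|f\|_2.\tag{15}$$

*If $N<\infty$, then also*

$$(\max f-\min f)^2\le CN\mathcal E(f),\qquad\|\rho_t-N^{-1}\|_\infty\le CN^{-1}e^{-ct/N^2}\quad(t\ge2N^2).\tag{16}$$

*Proof.* Let $f\ge0$ be summable. Applying (12) to the level sets of $f$ and integrating over the level gives

$$\kappa(\sup f-\inf f)\le\tfrac12\sum_{i,j}P(i,j)|f(i)-f(j)|.\tag{17}$$

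The Cauchy–Schwarz inequality gives the first bound in (16), which implies a spectral gap of at least $c/N^2$. The spectrum of $P$ lies in $[2\kappa-1,1]$. Maximising $(1-x)x^{2t}$ over it gives the third bound in (15).

Now take $f=P^t(i,\cdot)$ and $\pi_t=\|f\|_2^2$. Then $\pi_t\le\sup f$ and $\inf f\le1/N$. Equation (17), applied to $f^2$, yields

$$\kappa(\pi_t^2-N^{-2})\le(2\pi_t\mathcal E(f))^{1/2}.$$

As long as $\pi_t\ge\sqrt2/N$, it follows that $\pi_t-\pi_{t+1}\ge2\kappa\mathcal E(f)\ge\kappa^3\pi_t^3/4$, and hence $\pi_{t+1}^{-2}\ge\pi_t^{-2}+\kappa^3/2$. Since $\pi_t$ is non-increasing, $\pi_t\le C/\ell_t$. The first two bounds in (15) follow by the Cauchy–Schwarz inequality.

For the last bound in (16), use $\pi_{N^2}\le C/N$ over the first and last $N^2$ steps, and the spectral gap in between. ∎

We also need two elementary sums:

$$\sum_{k\ge0}G_{|n-k|}\ell_k^{-3/2}\le C\ell_n^{-1/2},\qquad\sum_{k<n}\ell_{n-k}^{-1/2}G_{n-k}\ell_k^{-3/2}\le C\ell_n^{-1}.\tag{18}$$

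To check them, insert $\ell_k^{-\gamma}\le(k+1)^{-\gamma/2}+N^{-\gamma}$ and compare with integrals. The first sum is at most $C[(n+1)^{-1/4}+N^{-1/2}]$. The second is at most $C[(n+1)^{-1/2}+N^{-1/2}(n+1)^{-1/4}+N^{-1}]$.

We can now solve the scalar equation. A variable cubic coefficient is allowed, since it will be useful in Section 3.

**Lemma 3.** *Let $v_{n+1}=\lambda P(v_n-B_nv_n^3)$ with $B/2\le B_n(i)\le2B$. Let $v_0=d_0\rho_0$, where $\rho_0$ is a probability distribution supported as above. Suppose that $d_0\le\varepsilon$ and $\mu\le\varepsilon^2/N^2$, with $\varepsilon$ and $|\mu|$ small. Write $M_n=\sum_iv_n(i)$, $\phi_n=v_n/M_n$ and $e_n=\phi_n-\rho_n$. Then:*

*(a) $\|e_n\|_\infty\le C\varepsilon^2/\ell_n$ and $\|e_n\|_1\le C\varepsilon$.*

*(b) If $B_n\equiv B/\lambda$, then $M_n=A_n[1+O(\varepsilon^2)]$.*

*(c) If $\mu=0$, $T_n\to\infty$ and $|B_n-B|\le Cv_n$, then $2BT_nM_n^2\to1$ and $\ell_n\|e_n\|_\infty\to0$.*

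*Proof. (i) A priori bounds.* Jensen's inequality gives $M_{n+1}\le\lambda[M_n-BM_n^3/(2N^2)]$. By induction, $v_n\ge0$ and $M_n\le C\varepsilon$. The inequality $v_n\le\lambda^tP^tv_{n-t}$ with $t=\min(n,N^2)$ then gives $\|v_n\|_\infty\le C\varepsilon/\ell_n$.

Put $U_n=B_nv_n^2$ and $\bar U_n=\langle\phi_n,U_n\rangle$. Both are at most $C\varepsilon^2/\ell_n^2$, and

$$M_{n+1}=\lambda(1-\bar U_n)M_n,\qquad\phi_{n+1}=\frac{P[(1-U_n)\phi_n]}{1-\bar U_n}\le\frac{P\phi_n}{1-\bar U_n}.\tag{19}$$

Over the last $t=\min(\lfloor n/2\rfloor,N^2)$ steps before time $n$, the sum of the $\bar U_k$ is at most $C\varepsilon^2$. Hence $\phi_n\le CP^t\phi_{n-t}$, and so $\|\phi_n\|_\infty\le C/\ell_n$.

*(ii) A Poincaré inequality for the nonlinear profile.* Let $K_n$ be the best constant in $\mathrm{Var}_{\phi_n}(f)\le K_n\mathcal E(f)$. By assumption, $K_0\le R$. A variance is the minimum over constants $x$ of the mean of $(f-x)^2$, so Eq. (19) gives

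$$(1-\bar U_n)\mathrm{Var}_{\phi_{n+1}}(f)\le\mathrm{Var}_{P\phi_n}(f)=\mathrm{Var}_{\phi_n}(Pf)+\langle\phi_n,P(f^2)-(Pf)^2\rangle .$$

The function $P(f^2)-(Pf)^2$ is non-negative, and its sum is $\|f\|_2^2-\|Pf\|_2^2\le2\mathcal E(f)$. Also $\mathcal E(Pf)\le\mathcal E(f)$. Therefore

$$K_{n+1}\le(1+C\varepsilon^2\ell_n^{-2})(K_n+C\ell_n^{-1}).$$

Since $\sqrt{n+2}-\sqrt{n+1}\ge1/(3\sqrt{n+1})$, induction gives $K_n\le L\sqrt{n+1}$ for $n<N^2$, with $L$ large and $\varepsilon$ small. For $n\ge N^2$, Eq. (16) gives $K_n\le CN$. In both cases $K_n\le C\ell_n$.

*(iii) Distortion of the profile.* Equation (19) can be written as $\phi_{n+1}=P(\phi_n-g_n)$, with $g_n=\phi_n(U_n-\bar U_n)/(1-\bar U_n)$. Consequently

$$e_n=-\sum_{k<n}P^{n-k}g_k .$$

Set $\sigma_k=\|\phi_k\|_3^3$ and $\chi_k=M_k^2\sigma_k^{1/2}$. Step (i) gives

$$\chi_k\le CM_k^2\ell_k^{-1},\qquad\langle\phi_k,U_k^2\rangle\le C\ell_k^{-2}\chi_k^2,\qquad\|U_k\|_2\le C\ell_k^{-1/2}\chi_k.\tag{20}$$

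The quantity $(1-\bar U_k)\langle g_k,f\rangle$ is the covariance of $U_k$ and $f$ under $\phi_k$. By step (ii),

$$|\langle g_k,f\rangle|\le C\ell_k^{-1/2}\chi_k\,\mathcal E(f)^{1/2}.$$

Duality and Eq. (15) give $\|P^tg_k\|_2\le CG_t\ell_k^{-1/2}\chi_k$. Splitting $P^t$ into two halves gives a bound in the maximum norm with the extra factor $\ell_t^{-1/2}$. Thus

$$\|e_n\|_2\le C\sum_{k<n}G_{n-k}\ell_k^{-1/2}\chi_k,\qquad\|e_n\|_\infty\le C\sum_{k<n}\ell_{n-k}^{-1/2}G_{n-k}\ell_k^{-3/2}M_k^2.\tag{21}$$

With Eq. (18), this proves the first bound in (a).

Next consider the kernel $\ell_n^{-1/2}G_{|n-k|}\ell_k^{-1/2}$. The first sum in (18) is Schur's test for this kernel with the weights $\ell_k^{-1}$. The kernel therefore has norm at most $C$ on square-summable sequences. A factor $\lambda^{n-k}\le e^{\varepsilon^2(n-k)/N^2}$ can be absorbed in $G_{n-k}$ by reducing $c$. Hence, for both $\nu=1$ and $\nu=\lambda$,

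$$\sum_{k<n}\nu^{2k}\ell_k^{-1}\|e_k\|_2^2\le C\sum_{k<n}\nu^{2k}\chi_k^2.\tag{22}$$

*(iv) The total amplitude.* Put $S_n=\sum_{k<n}\lambda^{2k}\sigma_k$. Minkowski's inequality, the bound $\|e_k\|_3^3\le\|e_k\|_\infty\|e_k\|_2^2$ and Eq. (22) give

$$|S_n^{1/3}-T_n^{1/3}|^3\le\sum_{k<n}\lambda^{2k}\|e_k\|_3^3\le C\varepsilon^2\sum_{k<n}\lambda^{2k}M_k^4\sigma_k\le C\varepsilon^6S_n.\tag{23}$$

Thus $S_n=T_n[1+O(\varepsilon^2)]$. By Eq. (19), the quantity $X_n=\lambda^{2n}M_n^{-2}$ satisfies

$$X_{n+1}-X_n=2\lambda^{2n}\langle B_n,\phi_n^3\rangle\,[1+O(\bar U_n)].\tag{24}$$

For $B_n\equiv B/\lambda$, summation gives $X_n=d_0^{-2}+(2B/\lambda)T_n[1+O(\varepsilon^2)]$. Replacing $B/\lambda$ by $B$ costs at most $C|\mu|T_n$. For $\mu\ge0$ this is at most $C\varepsilon^2T_n$. For $\mu<0$ it is at most $C\le C\varepsilon^2d_0^{-2}$, because $T_n\le(1-\lambda^2)^{-1}$. This proves (b).

In case (c), $X_n\ge BS_n\to\infty$, so $M_n\to0$ and $B_n\to B$ uniformly. Equation (23) then gives $S_n/T_n\to1$, and Eq. (24) gives $X_n\sim2BT_n$. In the second sum of (21), each fixed term is $o(1/\ell_n)$, and the terms with $k\ge k_0$ contribute at most $CM_{k_0}^2/\ell_n$. This proves (c).

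*(v) The summed error.* Let $D_n=\sum_i\rho_n(i)\ln[\rho_n(i)/\phi_n(i)]$, so that $D_0=0$. Relative entropy does not increase under $P$ [17]. Using Eq. (19), together with $-\ln(1-U)\le U+U^2$ and $\ln(1-\bar U)\le-\bar U$, we find

$$D_{n+1}-D_n\le\langle\rho_n,U_n+U_n^2\rangle-\bar U_n=\langle\phi_n,U_n^2\rangle-\langle e_n,U_n+U_n^2\rangle .$$

By Eq. (20), the right side is at most $C(\chi_n^2+\ell_n^{-1}\|e_n\|_2^2)$. Equation (22) therefore gives $D_n\le C\sum_{k<n}\chi_k^2$.

Equation (19) also gives $\chi_k^2\le CM_k^2\bar U_k\le C(\lambda^2M_k^2-M_{k+1}^2)$. For $n\le N^2$, which means all $n$ if $N=\infty$, telescoping yields

$$D_n\le C\varepsilon^2\,[1+n\max(\mu,0)]\le C\varepsilon^2.$$

Pinsker's inequality $\|e_n\|_1^2\le2D_n$ [17] proves (a) in this range. For $n>N^2$ we use $\|e_n\|_1\le N\|e_n\|_\infty\le C\varepsilon^2$. ∎

*Proof of Theorem 2.* After multiplying $\varepsilon$ by a constant, we may assume that $\sup|\mathbf u_0|\le\varepsilon$ and $\mu\le c_B\varepsilon^2/N^2$. Lemma 3, applied to Eq. (6), gives

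$$\|v_n-A_n\rho_n\|_1+\ell_n\|v_n-A_n\rho_n\|_\infty\le C\varepsilon A_n .$$

Together with Eq. (9), this proves Eq. (14) for $\mu\le0$.

For $\mu>0$, Eq. (9) remains valid once we show that $\Omega\le C\varepsilon$. By Eq. (16) and Lemma 3(a), there is $n_0\le CN^2$ such that

$$\frac{M_n}{2N}\le v_n(i)\le\frac{2M_n}{N}\qquad(n\ge n_0).$$

The times before $n_0$ contribute at most $n_0\mu\varepsilon\le C\varepsilon^3$ to $\Omega$. After $n_0$, we have $\omega_n=0$ whenever $M_n\ge M^\dagger=2N\mu/\varepsilon$.

Moreover, $M_{n+1}\ge\lambda M_n-4BM_n^3/N^2$. The right side is increasing in $M_n$ on the range $M_n\le C\varepsilon$, and it is at least $(1+\mu/2)M_n$ when $M_n\le M^\dagger$. So $M_n$ grows geometrically until it reaches $M^\dagger$, and never falls below it again. The values below $M^\dagger$ sum to at most $3M^\dagger/\mu$. Since $\omega_n\le2\mu M_n/N$, they contribute at most $12\mu/\varepsilon\le12\varepsilon$ to $\Omega$. ∎

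## 3. Discussions

We now read the exponents from Eq. (13). Let $d(n)=\sup_i|\mathbf u_n(i)|$ be the largest Euclidean distance from the fixed point. At $\mu=0$, define the crossover $n_x$ as the first $n$ with $2Bd_0^2T_n\ge1$. Jensen's inequality and Lemma 2 give, at $\mu=0$,

$$\frac n{N^2}\le T_n\le\frac n{N^2}+C\ln\big(1+\min(n,N)\big).\tag{25}$$

When $\mu=0$, exact limiting amplitudes can also be found. By Eq. (10), $\hat s_n$ lies between the solutions of $W^\pm_{n+1}=Ph_\pm(W_n^\pm)$ with $W_0^\pm=w_0^\pm$. Both have the form required in Lemma 3(c), with $B_n=B\mp C_1W_n^\pm$. On finite networks and on the chain, the leading behaviour of $T_n$ and $\rho_n$ does not depend on $\rho_0$, so the two barriers have the same asymptotics. The stable component is driven by $d(n)^2=O(1/n)$ and is therefore negligible.

### 3.1. Finite networks

For one map, $T_n=\sum_{k<n}\lambda^{2k}$. Theorem 2 then proves the critical and near-critical relaxation formulas of Ref. [5] in every dimension $m$, with an error bound valid for all $n$. The cubic coefficient per iteration is $B=f_2^2+f_3$. This agrees with Eq. (31) of that paper and corrects the coefficient printed in its Eq. (4).

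For any finite $N$ at criticality, Eq. (25) and Lemma 3(c) give

$$n_x=\frac{N^2}{2Bd_0^2}\big[1+O(d_0^2\ln(1+N))\big],\qquad d(n)\sim\frac1{\sqrt{2Bn}}.\tag{26}$$

The total distance stays close to $d_0$ for $1\ll n\ll n_x$ when $d_0^2\ln(1+N)$ is small. Hence $(\alpha,\beta,z)=(1,-1/2,-2)$. The leading crossover time is independent of the topology, and this remains so until $N$ is exponentially large in $d_0^{-2}$.

For $\mu<0$, $T_n$ converges, and the total distance decays as $e^{-n/\tau}$ with $\tau=1/|\ln\lambda|\simeq|\mu|^{-1}$. This gives $\delta=-1$, on infinite networks as well.

For $\mu>0$, $A_n/N$ tends to $[(\lambda^2-1)/2B]^{1/2}\simeq\sqrt{\mu/B}$, the amplitude of the period-two orbit. Theorem 2 follows this approach, on the time scale $\mu^{-1}$, to relative accuracy $O(\varepsilon)$, however small $d_0$ is.

### 3.2. Infinite networks

On every infinite network covered by Theorem 2, at $\mu=0$,

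$$n_x\ge e^{c/d_0^2}-1,\qquad\sqrt n\,d(n)\to0.\tag{27}$$

The first statement follows from Eq. (25), and shows that no finite exponent $z$ exists.

If $T_n\to\infty$, the second follows from $d(n)\le CA_n/\ell_n$ and $A_n\to0$. If $T_n$ is bounded, the non-increasing sequence $\|\rho_n\|_3^3$ is summable, and is therefore $o(1/n)$. Hölder's inequality and Eq. (15) then give $\|\rho_{2n}\|_\infty\le Cn^{-1/6}\|\rho_n\|_3=o(n^{-1/2})$. Since $v_n\le d_0\rho_n$, Eq. (9) completes the argument.

As an example, take the lattice $\mathbb Z^D$ with $P(i,i)=1-g$ and weight $g/2D$ on each neighbour, where $0<g<1$. The local central limit theorem [18] gives, uniformly in $i$,

$$\rho_n(i)=(2\pi gn/D)^{-D/2}\big[e^{-D|i|^2/2gn}+o(1)\big].$$

On the chain, this yields $T_n\sim\ln n/(2\pi\sqrt3\,g)$. Consequently

$$d(n)\sim\left(\frac{\sqrt3}{2B\,n\ln n}\right)^{1/2}\quad(n\to\infty),\qquad\ln n_x\sim\frac{\pi\sqrt3\,g}{Bd_0^2}\quad(d_0\to0).\tag{28}$$

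The amplitude of the decay depends neither on the kick nor on the coupling strength. It coincides with the one known for the scalar continuum equation [10,11].

For $D\ge2$, the sum $\sum_k\|\rho_k\|_\infty^2$ converges. Equation (6) gives

$$d_0\rho_n\prod_{k<n}\big(1-Bd_0^2\|\rho_k\|_\infty^2\big)\le v_n\le d_0\rho_n .$$

By Eq. (9), the relaxation of a small kick is then purely diffusive. The three cases are collected below.

| Network | $d(n)$ at large $n$, $\mu=0$ | Crossover for small $d_0$ |
|---|---|---|
| Any finite network | $(2Bn)^{-1/2}$ | $n_x\sim N^2/(2Bd_0^2)$ |
| Chain $\mathbb Z$ | $3^{1/4}(2Bn\ln n)^{-1/2}$ | $\ln n_x\sim\pi\sqrt3\,g/(Bd_0^2)$ |
| $\mathbb Z^D$, $D\ge2$ | $d_0(2\pi gn/D)^{-D/2}[1+O(d_0)]$ | none |

### 3.3. The Hénon map

Consider $\mathbf F(x,y)=(1-ax^2+y,\;bx)$ with $|b|<1$. Its first period doubling occurs at

$$a_c=\tfrac34(1-b)^2,\qquad x^*=\frac2{3(1-b)}.$$

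There the Jacobian $J$ has eigenvalues $-1$ and $b$, and $\mu=(a-a_c)/(1-b^2)$ to first order. The critical eigenvectors are

$$\mathbf q=\frac{(1,-b)^T}{\sqrt{1+b^2}},\qquad\mathbf p=\frac{\sqrt{1+b^2}}{1+b}\,(1,-1)^T .$$

The second derivative is $Q(\mathbf u,\mathbf v)=(-2a_cu_1v_1,0)^T$, and the third derivative vanishes. The first component of $(I-J)^{-1}Q(\mathbf q,\mathbf q)$ is $-a_cq_1^2/(1-b)$. The standard formula for the cubic coefficient [6] gives

$$B=\tfrac12\,\mathbf p^TQ\big(\mathbf q,(I-J)^{-1}Q(\mathbf q,\mathbf q)\big)=\frac{a_c^2}{1-b^4}>0 .$$

Both theorems therefore apply to every dissipative Hénon map.

For $b=0.3$ we have $a_c=0.3675$ exactly and $B\approx0.1362$. A single map, or any finite network of them, relaxes as $d(n)\approx1.92\,n^{-1/2}$. The infinite chain relaxes as $d(n)\approx2.52\,(n\ln n)^{-1/2}$.

## 4. Conclusions

We have proved a single relaxation law, Eqs. (13) and (14), for period doubling in networks of maps of any dimension. To leading order, the local map enters the amplitude only through $\lambda$ and $B$, and the network only through the triple-meeting sum $T_n$. The error is uniform in time, size and topology. Convex barriers take the place of the centre manifold of the full network, and a Poincaré inequality for the evolving profile takes the place of scale invariance.

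The law also fixes the range of the known universality class. After a localised kick, the decay $(2Bn)^{-1/2}$ and the exponent $z=-2$ hold exactly when the network is finite. The exponent $\delta=-1$ of the total distance below the bifurcation holds in all cases.

The results concern small perturbations of identical maps coupled as in Eq. (5). Theorem 2 requires an undirected network and an in-phase localised kick. Beyond the bifurcation it covers only the window in which $N\sqrt\mu$ is small. For directed networks and for perturbations of mixed phase, Theorem 1 still provides the scalar reduction, but we do not obtain a closed formula.

## References

[1] B.-L. Hao, Universal slowing-down exponent near period-doubling bifurcation points, Phys. Lett. A 86 (1981) 267.

[2] R. M. N. Teixeira et al., Convergence towards asymptotic state in 1-D mappings: a scaling investigation, Phys. Lett. A 379 (2015) 1246.

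[3] Á. Corral, J. Sardanyés, L. Alsedà, Finite-time scaling in local bifurcations, Sci. Rep. 8 (2018) 11783.

[4] D. A. Martin et al., Finite-time scaling on low-dimensional map bifurcations, arXiv:2505.24673.

[5] E. D. Leonel, J. P. C. Ferreira, D. F. M. Oliveira, A phenomenological description of critical slowing down at period-doubling bifurcations, arXiv:2602.04091.

[6] Y. A. Kuznetsov, Elements of Applied Bifurcation Theory, 2nd ed., Springer, 1998, Ch. 5.

[7] J. Carr, Applications of Centre Manifold Theory, Springer, 1981.

[8] K. Kaneko, Period-doubling of kink-antikink patterns, quasiperiodicity in antiferro-like structures and spatial intermittency in coupled logistic lattice, Prog. Theor. Phys. 72 (1984) 480.

[9] P. Kirrmann, G. Schneider, A. Mielke, The validity of modulation equations for extended systems with cubic nonlinearities, Proc. Roy. Soc. Edinburgh A 122 (1992) 85.

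[10] A. Gmira, L. Véron, Large time behaviour of the solutions of a semilinear parabolic equation in $\mathbb R^N$, J. Differential Equations 53 (1984) 258.

[11] J. Bricmont, A. Kupiainen, G. Lin, Renormalization group and asymptotics of solutions of nonlinear parabolic equations, Comm. Pure Appl. Math. 47 (1994) 893.

[12] A. A. Tedeev, Decay of mass of the solution to the Cauchy problem of the $p$-Laplacian with absorption on infinite graphs, arXiv:2512.22095.

[13] M. T. Barlow, Y. Peres, P. Sousi, Collisions of random walks, Ann. Inst. H. Poincaré Probab. Statist. 48 (2012) 922.

[14] D. A. Croydon, U. De Ambroggio, Triple collisions on a comb graph, arXiv:2410.04882.

[15] K. N. Chueh, C. C. Conley, J. A. Smoller, Positively invariant regions for systems of nonlinear diffusion equations, Indiana Univ. Math. J. 26 (1977) 373.

[16] J. Nash, Continuity of solutions of parabolic and elliptic equations, Amer. J. Math. 80 (1958) 931.

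[17] T. M. Cover, J. A. Thomas, Elements of Information Theory, 2nd ed., Wiley, 2006.

[18] G. F. Lawler, V. Limic, Random Walk: A Modern Introduction, Cambridge University Press, 2010.
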